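\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Repair}{\textsc{Repair}}

\title{A dynamic $(1+\eps)$-spanner for disk intersection graphs\\ without persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg, van der Hoog, Rotenberg, Vistisen and Wong showed how to maintain a $(1+\eps)$-spanner of the intersection graph of $n$ disks with diameters in $[4,\Psi]$, under insertions and deletions, in near-linear space. We give a short proof of their theorem. It uses no quadtrees, matchings or persistent data structures, and it applies directly to the whole plane.

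Our spanner has size $O(n\eps^{-2}\log(\Psi/\eps))$. We maintain it in $O(n\eps^{-2}\log n\log\Psi)$ expected space and $O((\Psi/\eps)^2\log^2 n+\eps^{-2}\log^4 n\log\Psi)$ expected amortised time per update. Each of these bounds is at least as good as the original one.
\end{abstract}

\section{Introduction}

The intersection graph of a set of disks has a vertex for every disk and an edge for every two disks that meet. We weight an edge by the distance between the two centres. Such a graph can have quadratically many edges, so it is useful to replace it by a \emph{$(1+\eps)$-spanner}: a sparse subgraph in which no shortest-path distance grows by more than a factor $1+\eps$. We study how to maintain a spanner while disks are inserted and deleted.

\paragraph{Spanners in disk graphs.}
F\"urer and Kasiviswanathan~\cite{FK} constructed static $(1+\eps)$-spanners with $O(n\eps^{-2})$ edges, and Kaplan, Mulzer, Roditty, Seiferth and Sharir~\cite{KMRSS} did so in near-linear time. The first dynamic result is due to de Berg, van der Hoog, Rotenberg, Vistisen and Wong~\cite{source}, for diameters in $[4,\Psi]$. Table~\ref{tab} lists the bounds of their main theorem. They also observe that $\Omega(\Psi^2)$ update time is necessary.

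Their proof has three stages. They first build a spanner in a bounding box, from a quadtree with Euclidean spanners on all levels and maximal matchings between cells. They then introduce \emph{branch persistence} to remove a factor $\Psi^2$ from the space. Finally, they remove the bounding box through a \emph{focused spanner decomposition}.

\paragraph{Maintaining an intersecting pair.}
A recurring task in dynamic disk graphs is to keep one intersecting pair between two changing sets of disks. The usual tool is a maximal matching~\cite{KMRSS,Baumann,source}. It needs a query structure on the \emph{unmatched} disks, and these differ from one pair of sets to the next. This causes the large space usage that branch persistence was designed to avoid. In work on density-based clustering, Gan and Tao~\cite{GT} keep a close pair of points between two grid cells in a different way. They store one query structure per cell, postpone the test of a new point until a close pair is needed, and use the insertion order to remember which points remain to be tested.

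\paragraph{Our contributions.}
We reprove the main theorem of~\cite{source}, with slightly better bounds, in a single stage. We rely on the same two published data structures as~\cite{source}, one for Euclidean spanners and one for disk intersection queries, and on range trees. We use no lemma proved in~\cite{source}, and we do not revisit its further results on connectivity and hypercubes.

Several ideas are borrowed. The split into two types of edges, with one edge per pair of small clusters, follows~\cite{source}. Lemma~\ref{lem:repair} adapts the technique of Gan and Tao to disks. Our greedy anchors, kept until a periodic rebuild, resemble the focal areas of~\cite[Appendix~B]{source}. Induction on edge length is the standard analysis of spanners from well-separated pairs~\cite{CK}. What we add is a simpler spanner that needs Euclidean spanners at one scale only, and the observation that postponed tests make both matchings and persistence unnecessary.

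\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & De Berg et al.~\cite{source} & Theorem~\ref{thm:main}\\ \hline\hline
Size & $O(n\eps^{-2}\log\Psi\log\eps^{-1})$ & $O(n\eps^{-2}\log(\Psi/\eps))$\\
Update time & $O((\Psi/\eps)^2\log^4 n\log^2\Psi\log^2\eps^{-1})$ & $O((\Psi/\eps)^2\log^2 n+\eps^{-2}\log^4 n\log\Psi)$\\
Space & $O(n\eps^{-2}\log^4 n\log\Psi)$ & $O(n\eps^{-2}\log n\log\Psi)$
\end{tabular}
\caption{Dynamic $(1+\eps)$-spanners for disks with diameters in $[4,\Psi]$. Update times are expected and amortised, and space bounds are expected.}
\label{tab}
\end{table}

\paragraph{Organisation.}
Section~\ref{sec:prelims} states the known tools and Section~\ref{sec:overview} outlines the approach. Section~\ref{sec:spanner} contains the entire proof.

\section{Preliminaries}\label{sec:prelims}

Let $\S$ be the current set of closed disks, and let $n$ be their number. We write $|\sigma|\in[4,\Psi]$ for the diameter of a disk $\sigma$, and $d(\sigma,\tau)$ for the distance between the centres of $\sigma$ and $\tau$. The two disks intersect if and only if $d(\sigma,\tau)\le(|\sigma|+|\tau|)/2$. We denote the weighted intersection graph by $\D(\S)$, and shortest-path distance in a graph $G$ by $d_G$. In asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$, and all hidden constants are absolute.

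\paragraph{Problem statement.}
We are given $\Psi$ and $\eps\in(0,1)$, and $\S$ is initially empty. An update inserts or deletes one disk, anywhere in the plane. We must explicitly maintain a subgraph $G$ of $\D(\S)$ with $d_G(\sigma,\tau)\le(1+\eps)\,d_{\D(\S)}(\sigma,\tau)$ for all $\sigma,\tau\in\S$. Its \emph{size} is its number of edges.

\paragraph{Dynamic Euclidean spanner.}
A Euclidean spanner of a point set is a spanner of the complete graph on these points, weighted by distance.

\begin{lemma}[Chan, Har-Peled and Jones~\cite{CHJ}]\label{lem:euclid}
For a dynamic set of at most $m$ points in a fixed square, one can maintain a Euclidean $(1+\eps)$-spanner with size and space $O(m\eps^{-2}\log\eps^{-1})$, in $O(\eps^{-2}\log m\log^2\eps^{-1})$ time per update.
\end{lemma}

If several points coincide, we store one of them and join the copies by a path of length zero.

\paragraph{Disk intersection queries.}
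An \emph{intersection query} returns a stored disk that meets a given disk, or reports that there is none.

\begin{lemma}[Kaplan et al.~\cite{KMRSS}, Liu~\cite{Liu}]\label{lem:query}
A dynamic set of at most $m$ disks can be stored in $O(m\log m)$ expected space so that updates take $O(\log^4m)$ expected amortised time and intersection queries take $O(\log^2m)$ worst-case time.
\end{lemma}

These are the bounds for additively weighted nearest neighbours, as stated in~\cite[Section~2]{Baumann}. If each centre is weighted by minus its radius, it suffices to test the nearest neighbour of the query's centre.

\paragraph{Range queries and packing.}
A dynamic range tree~\cite{WL} stores at most $m$ points in $O(m\log m)$ space. It supports insertions in $O(\log^2m)$ time, and it reports the $k$ points in an axis-aligned square in $O(\log^2m+k)$ time. We also use the \emph{packing bound}: a square of side $R\ge\rho$ contains $O((R/\rho)^2)$ points of any set whose pairwise distances exceed $\rho$.

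\paragraph{Model of computation.}
Outside Lemmas~\ref{lem:euclid} and~\ref{lem:query} we use only pointers, counters, arithmetic and comparisons, and no floor function. Our result thus holds in any model that supports these two lemmas. The structure of Lemma~\ref{lem:euclid} uses bitwise operations on coordinates, here as in~\cite{source}; see~\cite{quadtrees} for a discussion of such operations.

\section{Overview of techniques}\label{sec:overview}

We handle edges of length at most $1$ by Euclidean spanners inside clusters of constant diameter, which are cliques. An edge of length about $2^i$ has an endpoint of diameter at least $2^i$. We therefore group these large disks into clusters of diameter about $\eps2^i$, and we group \emph{all} disks into clusters of diameter about $\eps$. Between two nearby clusters, one of each kind, we keep a single edge. Its endpoints are reached by induction on the edge length.

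To maintain that edge, each pair of clusters stores one integer $t$. It certifies that no intersection between the two clusters involves only disks inserted up to time $t$. When the pair lacks an edge, we test the later disks in order of insertion. Every failed test advances $t$, and a successful test ends the search. The tests only read the query structure of a whole cluster, so all pairs can share that structure. This gives the following result, which implies the main theorem of~\cite{source}.

\begin{theorem}\label{thm:main}
Let $\Psi\ge4$ and $\eps\in(0,1)$ be given, and let $\S$ be a set of disks in the plane with diameters in $[4,\Psi]$, subject to insertions and deletions. A $(1+\eps)$-spanner of $\D(\S)$ of size $O(n\eps^{-2}\log(\Psi/\eps))$ can be maintained in $O(n\eps^{-2}\log n\log\Psi)$ expected space and
\[
O\big((\Psi/\eps)^2\log^2n+\eps^{-2}\log^4n\log\Psi\big)
\]
expected amortised time per update, where $n$ is the current number of disks.
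\end{theorem}

\section{Dynamic spanner using near-linear space}\label{sec:spanner}

We consider a \emph{phase}: a sequence of at most $m$ updates that starts from the empty set, where $m\ge1/\eps$. At the end of the proof, periodic rebuilding will ensure $m=\Theta(n)$. All our clusters come from one greedy rule.

\begin{definition}\label{def:cover}
The \emph{$\rho$-cover} of a dynamic set of disks is a collection of \emph{clusters}, initially empty. A cluster is a set of disks together with a fixed point, its \emph{anchor}. When a disk $\sigma$ with centre $c$ is inserted, we do the following.
\begin{itemize}[nosep]
\item If no anchor lies within distance $\rho$ of $c$, we create an empty cluster with anchor $c$.
\item We then add $\sigma$ to every cluster whose anchor lies within distance $2\rho$ of $c$.
\end{itemize}
A deleted disk leaves its clusters. Clusters are kept even if they become empty.
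\end{definition}

\begin{lemma}\label{lem:cover}
In a $\rho$-cover, the anchors are more than $\rho$ apart, and every disk lies in at least one and in $O(1)$ clusters. Two disks that share a cluster satisfy $d(\sigma,\tau)\le4\rho$, and two disks with $d(\sigma,\tau)\le\rho$ share a cluster.
\end{lemma}

\begin{proof}
Let $d(\sigma,\tau)\le\rho$, where $\sigma$ was inserted first. On insertion, $\sigma$ joined a cluster whose anchor is within distance $\rho$ of its centre. This anchor is within distance $2\rho$ of the centre of $\tau$, so $\tau$ joined the same cluster. The other claims follow from the definition and the packing bound.
\end{proof}

Let $\delta=\eps/24$ and $L=\lfloor\log_2\Psi\rfloor$. We maintain the following $L+2$ covers:
\begin{itemize}[nosep]
\item the $1$-cover $\K$ of $\S$, and
\item for $0\le i\le L$, the $\delta2^i$-cover $\C_i$ of the disks of diameter at least $2^i$.
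\end{itemize}
Note that $\C_0$ covers all of $\S$.

\begin{observation}\label{obs:clique}
Two disks in a common cluster intersect. Indeed, in $\K$ their centres are at most $4$ apart and both diameters are at least $4$. In $\C_i$ their centres are at most $4\delta2^i\le2^i$ apart and both diameters are at least $2^i$.
\end{observation}

A \emph{pair of level $i$} is an ordered pair $(A,B)\in\C_0\times\C_i$ whose anchors are at most $3\cdot2^i$ apart. A \emph{witness} of $(A,B)$ consists of a disk $\sigma\in A$ and a disk $\tau\in B$ that intersect, where we allow $\sigma=\tau$. Our graph $G$ has two types of edges.
\begin{enumerate}[label=\roman*.]
\item For each cluster of $\K$, take the edges of the Euclidean $(1+\eps)$-spanner of Lemma~\ref{lem:euclid} on its centres. These centres lie in a fixed square around the anchor.
\item For each pair that has a witness, choose any one witness $(\sigma,\tau)$, and take the edge $\sigma\tau$ if $\sigma\neq\tau$.
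\end{enumerate}

\begin{lemma}\label{lem:stretch}
The graph $G$ is a $(1+\eps)$-spanner of $\D(\S)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:clique}, $G$ is a subgraph of $\D(\S)$. It suffices to show $d_G(\sigma,\tau)\le(1+\eps)\ell$ for every edge $\sigma\tau$ of $\D(\S)$, where $\ell=d(\sigma,\tau)$. We use induction over the finitely many edge lengths. If $\ell\le1$, then $\sigma$ and $\tau$ share a cluster of $\K$, and the type~i edges contain the required path.

Otherwise, let $i\ge0$ be the integer with $2^i<\ell\le2^{i+1}$, and assume $|\sigma|\le|\tau|$. As the disks intersect, $2^i<\ell\le|\tau|\le\Psi$. So $i\le L$, and $\tau$ lies in a cluster $B\in\C_i$. Let $A\in\C_0$ contain $\sigma$. The anchors of $A$ and $B$ are at most $2\delta+2^{i+1}+2\delta2^i\le3\cdot2^i$ apart. Hence $(A,B)$ is a pair, and $(\sigma,\tau)$ is a witness of it. Let $(\sigma^*,\tau^*)$ be the witness chosen for $G$. By Lemma~\ref{lem:cover},
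\[
d(\sigma,\sigma^*)\le4\delta\le4\delta\ell
\qquad\text{and}\qquad
d(\tau,\tau^*)\le4\delta2^i\le4\delta\ell .
\]
The triangle inequality gives $d_G(\sigma^*,\tau^*)\le(1+8\delta)\ell$. By Observation~\ref{obs:clique}, either $\sigma=\sigma^*$, or $\sigma\sigma^*$ is an edge of $\D(\S)$ of length at most $4\delta\ell<\ell$. The same holds for $\tau$ and $\tau^*$. By induction,
\[
d_G(\sigma,\tau)\le2(1+\eps)\cdot4\delta\ell+(1+8\delta)\ell\le(1+24\delta)\ell=(1+\eps)\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
There are $O(m\eps^{-2}\log\Psi)$ pairs, and $G$ has size $O(m\eps^{-2}\log(\Psi/\eps))$. For each disk $\sigma$, there are $O((\Psi/\eps)^2)$ pairs $(A,B)$ with $\sigma\in A\cup B$.
\end{lemma}

\begin{proof}
Apply the packing bound to a square of side $6\cdot2^i$. The anchors of $\C_i$ are more than $\delta2^i$ apart, so each $A\in\C_0$ is the first cluster of $O(\eps^{-2})$ pairs of level $i$. The anchors of $\C_0$ are more than $\delta$ apart, so each $B\in\C_i$ is the second cluster of $O(4^i\eps^{-2})$ pairs of level $i$.

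Since $\C_0$ has at most $m$ clusters, there are $O(m\eps^{-2}\log\Psi)$ pairs, and each gives at most one type~ii edge. A disk lies in $O(1)$ clusters of each cover. So there are $O(m\eps^{-2}\log\eps^{-1})$ type~i edges, and a disk takes part in $\sum_{i=0}^LO(4^i\eps^{-2})=O((\Psi/\eps)^2)$ pairs.
\end{proof}

\subsection{Maintaining the edges}

Lemma~\ref{lem:euclid} maintains the type~i edges. For the type~ii edges, we number the updates of the phase. The \emph{stamp} of a disk is the number of the update that inserted it.

\begin{definition}\label{def:aux}
Each cluster of $\C_0,\dots,\C_L$ stores all of its disks in one structure of Lemma~\ref{lem:query} and in a balanced search tree ordered by stamp. It also stores a list of its pairs. Each pair $(A,B)$ stores at most one witness and an integer \emph{threshold} $t$.
\end{definition}

A pair comes into existence when one of its clusters is created. If this happens in update $s$, the pair starts with no stored witness and with $t=s-1$. At the end of every update that changes $A$ or $B$, including update $s$, we call $\Repair(A,B)$:
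\begin{enumerate}
\item If the stored witness contains a deleted disk, discard it.
\item While no witness is stored and $A\cup B$ has a disk with stamp greater than $t$, let $\sigma$ be such a disk of smallest stamp. Query $B$ with $\sigma$ if $\sigma\in A$, and query $A$ otherwise.
\begin{itemize}[nosep]
\item If the query returns a disk, store it together with $\sigma$ as the witness.
\item Otherwise, set $t$ to the stamp of $\sigma$.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lem:repair}
After every update, a pair stores a witness if and only if it has one. The first $k$ calls to $\Repair(A,B)$ make at most $2k$ queries and take $O(k\log^2m)$ time in total.
\end{lemma}

\begin{proof}
Call a disk \emph{old} if its stamp is at most $t$. We claim that \emph{no old disk of $A$ intersects an old disk of $B$}. This holds initially, since the newly created cluster has no old disk. Deletions preserve it. So do insertions, since a disk joins clusters only at its own insertion, when it is not old. When $t$ increases, the only disk of $A\cup B$ that becomes old is the disk $\sigma$ whose query just failed. This disk lies in only one of the two clusters, as it would otherwise have found itself, and it meets no disk of the other. This proves the claim.

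If a call ends without a stored witness, then all disks of $A\cup B$ are old, and by the claim there is no witness. Step~1 ensures that a stored witness is valid. Updates without a call leave $A$ and $B$ unchanged.

Each call makes at most one successful query. A disk whose query fails has stamp at least $s$, so its insertion caused a call to $\Repair(A,B)$. We charge the failed query to that call. The disk is old from then on, so no call is charged twice. Finally, each query takes $O(\log^2m)$ time, and the search trees give the next disk $\sigma$ in $O(\log m)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat one phase. Besides the structures above, we keep the anchors of each cover in a range tree, and each disk points to its clusters. We store the edges of $G$ in a balanced search tree, with a count of how many Euclidean spanners and pairs contribute each edge.

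\paragraph{Disk insertions.}
We insert $\sigma$ into $\K$ and into every $\C_i$ with $2^i\le|\sigma|$, finding the nearby anchors by a range query. Whenever this creates a cluster of some $\C_i$, we create the pairs that it forms with the clusters existing at that moment. We find these by one range query in $\C_0$ and, if $i=0$, one in each of $\C_0,\dots,\C_L$. We add $\sigma$ to the structures of its clusters and call \Repair{} on all pairs of these clusters.

\paragraph{Disk deletions.}
We remove $\sigma$ from its clusters and their structures, and call \Repair{} on all pairs of these clusters.

By Lemma~\ref{lem:repair}, both procedures maintain $G$. Lemmas~\ref{lem:stretch} and~\ref{lem:count} bound its stretch and size.

\paragraph{Update time.}
Recall that $\log\eps^{-1}\le\log m$. An update has four costs.
\begin{itemize}
\item It changes $O(1)$ Euclidean spanners, in $O(\eps^{-2}\log^3m)$ time. Recording their changes in $G$ multiplies this by $O(\log m)$ at most.
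\item It changes $O(\log\Psi)$ clusters of $\C_0,\dots,\C_L$, in $O(\log^4m\log\Psi)$ expected amortised time.
\item It performs $O(\log\Psi)$ range tree operations. By the packing bounds in the proof of Lemma~\ref{lem:count}, these report $O((\Psi/\eps)^2)$ anchors. They take $O(\log^2m\log\Psi+(\Psi/\eps)^2)$ time.
\item It calls \Repair{} $O((\Psi/\eps)^2)$ times, by Lemma~\ref{lem:count}. Each call takes $O(\log^2m)$ amortised time and changes at most two edges of $G$.
\end{itemize}
The sum is $O((\Psi/\eps)^2\log^2m+\eps^{-2}\log^4m\log\Psi)$.

\paragraph{Space usage.}
The clusters of one cover receive $O(m)$ insertions in total. So the range trees and the structures of the clusters of $\C_0,\dots,\C_L$ use $O(m\log m\log\Psi)$ expected space. The Euclidean spanners use $O(m\eps^{-2}\log m)$ space. Each of the $O(m\eps^{-2}\log\Psi)$ pairs uses constant space. Including $G$, the total is $O(m\eps^{-2}\log m\log\Psi)$.

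\paragraph{Global rebuild.}
Suppose that $\S$ has $N$ disks when a phase is due to begin. We discard all structures, insert these $N$ disks into an empty one, and process the next $\max\{1,\lfloor N/2\rfloor\}$ updates. Then the next phase begins. We charge the $N$ initial insertions to the $\Omega(N)$ updates of the preceding phase.

If $N>1/\eps$, the analysis above applies with $m=2N$. As $N/2\le n\le3N/2$ after each of the new updates, we obtain the stated bounds. If $N\le1/\eps$, then $n=O(1/\eps)$, and for this phase we store $\D(\S)$ itself instead. It has size $O(n/\eps)$ and is updated by brute force in $O(1/\eps)$ time, which is also within the bounds.
\end{proof}

\end{document}
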